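\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{ks}{Kadison-Singer Problem}
\newtheorem*{pc}{Paving Conjecture}
\newtheorem*{bt}{Bourgain-Tzafriri Conjecture}
\newtheorem*{fc}{Feichtinger Conjecture}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The Kadison-Singer Problem: a short account]
{The Kadison-Singer Problem and its equivalents: A short account}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casazza, Fickus, Tremain and Weber showed that the Kadison-Singer Problem
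is equivalent to a long list of problems in operator theory, frame theory,
Banach space theory and engineering. We give a short, self-contained proof
that these statements are equivalent and that they are true. The
equivalences come from one elementary principle about paving. The positive
solution comes from the second derivative test for an explicit function of
a diagonal matrix, and takes about a page.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

In 1959 Kadison and Singer \cite{KS} asked a question about states which
turned out to reach far beyond operator algebras.

\begin{ks}[KS]
Let $\D$ be the algebra of bounded diagonal operators on $\ell_2$. Is it
true that each pure state of $\D$ extends in only one way to a state of
$B(\ell_2)$?
\end{ks}

Here a {\bf state} is a positive linear functional with value $1$ at the
identity, and the {\bf pure states} are the extreme points of the set of
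states. The extensions of a pure state form a weak$^*$ compact face of
that set. So, by the Krein-Milman theorem, it does not matter whether
uniqueness is required among all extensions or only among pure ones.

Anderson \cite{A} recast KS as the Paving Conjecture. Weaver \cite{W},
building on Akemann and Anderson \cite{AA}, recast it as a problem about
partitioning frames. Casazza and Tremain \cite{CT}, and in full detail
Casazza, Fickus, Tremain and Weber \cite{CFTW}, used these two theorems to
identify KS with many other problems. The equivalence below is their main
result. It collects Theorems 2.3, 2.4, 3.11, 3.12, 4.2, 4.6, 5.3, 8.7(2)
and 9.7 of \cite{CFTW}. Its last sentence is due to Marcus, Spielman and
Srivastava \cite{MSS}.

\begin{main}
KS is equivalent to each of the following:
\begin{enumerate}
\item The Paving Conjecture, for finite matrices, for operators on
$\ell_2$, or for any one of the classes in Theorem \ref{TOT}.
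\item The $R_\epsilon$-Conjecture, the strong and weak Bourgain-Tzafriri
Conjectures, the Feichtinger Conjecture, and the other conjectures of
Section \ref{HST}.
\item Weaver's conjectures, the erasure conjecture, and the other
conjectures of Section \ref{FT}.
\end{enumerate}
Moreover, all of these statements are true.
\end{main}

We prove all of this, including the theorems of Anderson and Weaver, from
textbook facts. Two principles do the work.

\vskip8pt
\noindent{\bf Principle I} [Proposition \ref{PI}]: To prove the Paving
Conjecture it is enough to lower the norm of each self-adjoint operator
with zero diagonal by any amount at all. It is also enough to lower the
norm bound of positive matrices with small diagonal by a fixed amount.

\vskip8pt
\noindent{\bf Principle II} [Theorem \ref{PII}]: Let the indices of a
Hermitian matrix be grouped in pairs. If a diagonal perturbation makes the
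matrix positive definite and satisfies one product inequality for each
pair, then we can select an index from each pair so that the resulting
submatrix is nearly positive.
\vskip8pt

Principle II has the following background. The solution in \cite{MSS} uses
interlacing families of real stable polynomials; Bownik \cite{Bo} gives a
streamlined account, with many of the consequences. In 2026, Ezeunala and
Jiang \cite{EJ}, Kathuria \cite{Ka}, and Song and Yue \cite{SY} replaced
the polynomials by potentials defined through semidefinite programs (see
also \cite{JSS}). The simplest solution we know of, and the closest to
ours, is the walk communicated by Bansal \cite{Ba}, who attributes it to
the system Astra 6.3. Three ingredients of Section \ref{SP} are already
in \cite{Ba}: a potential which is a sum of reciprocal slacks, the
restriction to directions that fix all slacks to first order, and a trace
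count on those directions. Resolvent barriers go back to \cite{BSS,MSS}.

Our contribution is the product inequality, which removes the rest of that
argument. We need no fractional coloring, no budgets, no profile
$(1-x^2)^{2/3}$ and no second order correction to the path. The
sum-of-squares identity and the Cauchy-Schwarz estimates which control
these (Lemmas 3 and 4 of \cite{Ba}) are not needed either. One Taylor
expansion at a minimum takes their place. The price is quantitative. We
split a projection with small diagonal $\delta$ into two blocks of norm at
most $1-\frac1{200}$, while \cite{MSS,Ba} reach $\frac12+O(\sqrt\delta)$,
and we give no algorithm. By Principle I, this loses nothing in the Main
Theorem.

The paper is organized as follows. Section \ref{OT} proves Principle I and
part (1). Section \ref{SP} proves Principle II and the positive solution.
Sections \ref{HST} and \ref{FT} prove parts (2) and (3), and Section
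\ref{HA} deals with the conjectures of \cite{CFTW} in harmonic analysis.
True statements are of course formally equivalent, but we give actual
reductions: the proofs in Sections \ref{OT}, \ref{HST} and \ref{FT} make
no use of Section \ref{SP}.

\vskip8pt
\noindent{\bf Notation}: Scalars are complex, and $\{e_i\}$ is the
standard basis. For an operator $T$, $D(T)$ is its diagonal. For a set $A$
of indices, $Q_A$ is the projection onto $\ell_2(A)$, and $T_A$ is
$Q_ATQ_A$ viewed as an operator on $\ell_2(A)$. An {\bf $(r,c)$-paving} of
$T$ is a partition of the indices into $r$ blocks $A$, possibly empty,
with $\|T_A\|\le c$. Norm bounds and operator inequalities for $T_A$ pass
to subsets of $A$, so partitions may always be refined. A {\bf test
operator} is a self-adjoint contraction with zero diagonal; a {\bf test
matrix} is a finite one. We write $M>0$ when $M$ is positive definite.

\section{Kadison-Singer in operator theory}\label{OT}

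Anderson's reformulation of KS reads as follows.

\begin{pc}[PC]
For each $\epsilon>0$ there is an $r$ such that every finite square matrix
$T$ with zero diagonal has an $(r,\epsilon\|T\|)$-paving.
\end{pc}

Parts (a) and (b) of our first principle are standard (see
\cite{CEKP,CFTW}). In part (c) we apply the partitioning argument of
Berman, Halpern, Kaftal and Weiss \cite{BHKW} and then pass to the square
of each block. This replaces the appeal to Weaver's theorem in
\cite{CFTW}.

\begin{proposition}[Principle I]\label{PI}
Each of the following implies PC:
\begin{enumerate}
\item[(a)] There are $r$ and $c<1$ such that every test matrix has an
$(r,c)$-paving.
\item[(b)] Every test operator on $\ell_2$ has an $(r,c)$-paving for some
$r$ and $c<1$, which may depend on the operator.
\item[(c)] There are $r$, $c<1$ and $\delta>0$ such that every finite
positive contraction with diagonal entries at most $\delta$ has an
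$(r,c)$-paving.
\end{enumerate}
\end{proposition}

\begin{proof}
(a): Each block, divided by $c$, is again a test matrix. Repeating gives
$(r^k,c^k)$-pavings for all $k$. If $T$ has zero diagonal, we pave its
real and imaginary parts and take the common refinement. This is an
$(r^{2k},2c^k\|T\|)$-paving of $T$.

(b): If (a) fails, choose for each $k\ge2$ a test matrix $H_k$ with no
$(k,1-1/k)$-paving. Then (b) fails for $\bigoplus_k H_k$.

(c): Let $H$ be a test matrix and fix an integer $s\ge1/\delta$. Among
partitions into $s$ blocks, choose one minimizing
$\sum_A\sum_{i,k\in A}|H_{ik}|^2$. Moving an index $i$ from its block $A$
to another block cannot lower this sum. Hence $A$ carries the smallest of
the $s$ shares of $\sum_k|H_{ik}|^2$, and
\[
\sum_{k\in A}|H_{ik}|^2\le\frac1s\|He_i\|^2\le\delta .
\]
So $T=(H_A)^2$ is a positive contraction with diagonal entries at most
$\delta$. Each block $E$ of an $(r,c)$-paving of $T$ satisfies
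$\|H_E\|^2\le\|H_AQ_E\|^2=\|T_E\|\le c$. Thus $H$ has an
$(rs,\sqrt c)$-paving, and (a) applies.
\end{proof}

Call $T$ {\bf pavable} if for each $\epsilon>0$ the operator $T-D(T)$ has
an $(r,\epsilon)$-paving for some $r$. As in \cite{CEKP}, we attach to a
test operator $H$ the orthogonal projection
\begin{equation}\label{PH}
P_H=\frac12\begin{pmatrix} I+H&\sqrt{I-H^2}\\ \sqrt{I-H^2}&I-H
\end{pmatrix}.
\end{equation}
The equivalence of (1) and (2) below is Anderson's theorem, and we give
the usual ultrafilter proof.

\begin{theorem}\label{TOT}
The following are equivalent:
\begin{enumerate}
\item KS.
\item PC.
\item PC for bounded operators on $\ell_2$ (or on any $\ell_2(J)$).
\item All operators on $\ell_2$ in some one of these classes are pavable:
unitaries; orthogonal projections; positive operators; self-adjoint
operators; Gram matrices of unit vectors; invertible operators; invertible
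operators with zero diagonal.
\end{enumerate}
\end{theorem}

\begin{proof}
$(2)\Rightarrow(3)$: Let $T$ have zero diagonal. For finite $F\subset J$,
the colorings in $\{1,\dots,r\}^J$ which induce an
$(r,\epsilon\|T\|)$-paving of $T_F$ form a nonempty closed set. These sets
shrink as $F$ grows, so by compactness they have a common point. That
coloring paves $T$.

$(3)\Rightarrow(1)$: Let $\phi$ extend the pure state $\omega$, and take
an $(r,\epsilon\|T\|)$-paving of an operator $T$ with zero diagonal. Pure
states of $\D$ are multiplicative, so $\phi(Q_A)=1$ for one block $A$. By
Cauchy-Schwarz, $|\phi(T)|=|\phi(Q_ATQ_A)|\le\epsilon\|T\|$. Hence
$\phi(T)=0$, and the only extension is $\omega\circ D$.

$(1)\Rightarrow(2)$: Otherwise, by Proposition \ref{PI}(b), some test
operator $H$ has no $(r,\frac12)$-paving for any $r$. Then $\N$ is not a
finite union of sets $E$ with $\|H_E\|\le\frac12$, so some ultrafilter
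$\mathcal U$ contains no such set. For $A\in\mathcal U$ choose a unit
vector $x_A\in\ell_2(A)$ with $|\langle Hx_A,x_A\rangle|>\frac12$. Let
$\phi$ be a weak$^*$ cluster point of the corresponding net of vector
states. Since $\phi(Q_A)=1$ for all $A\in\mathcal U$, $\phi$ extends the
pure state $\omega=\lim_{\mathcal U}$. But $|\phi(H)|\ge\frac12$, while
the extension $\omega\circ D$ vanishes at $H$.

$(3)\Rightarrow(4)$ is clear.

$(4)\Rightarrow(2)$: Given a test operator $H$, each class contains one of
\[
H+i\sqrt{I-H^2},\qquad P_H,\qquad I+\tfrac12H,\qquad
\begin{pmatrix}H&I\\ I&0\end{pmatrix}.
\]
After the diagonal is removed, $H$ or $\frac12H$ is the real part, a
corner, or the whole of this operator. So $H$ is pavable, and Proposition
\ref{PI}(b) applies.
\end{proof}

\section{A selection principle and the positive solution}\label{SP}

In this section we verify condition (c) of Principle I. Throughout,
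\[
\eta=\frac1{200},\qquad \theta=\frac1{1000}.
\]
Let $J$ be a set of $2m$ indices grouped into $m$ pairs, and let $M$ be a
Hermitian matrix indexed by $J$. A diagonal matrix $Z=\diag(z_j)$ is
{\bf admissible} for $M$ if all $z_j\ge\eta$, if $M+Z>0$, and if the
numbers
\[
q_j=z_j\big((M+Z)^{-1}\big)_{jj}
\]
satisfy $q_jq_k<\theta$ for each of the $m$ pairs $\{j,k\}$.

\begin{theorem}[Principle II]\label{PII}
Suppose that $M_{jj}\le1$ for all $j$ and that some $Z$ is admissible for
$M$. Then there is a set $S$, containing exactly one index from each pair,
with $M_S+\eta I>0$.
\end{theorem}

\begin{proof}
If $N>0$, then
$(N^{-1})_{jj}=\max_x\big(2\operatorname{Re}x_j-\langle Nx,x\rangle\big)$.
Restricting the support of $x$ gives
\begin{equation}\label{mono}
1/N_{jj}\le\big((N_A)^{-1}\big)_{jj}\le(N^{-1})_{jj}
\qquad\text{for }j\in A.
\end{equation}
We use induction on $m$, the case $m=0$ being empty.

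\vskip6pt
\noindent{\bf Step 1}: {\it The function
\[
\Phi(Z)=\sum_{\text{pairs }\{j,k\}}\frac1{\theta-q_jq_k}
\]
attains a minimum on the admissible set.}

For admissible $Z$, \eqref{mono} gives $q_j\ge z_j/(1+z_j)\ge1/201$. This
holds for both members of a pair, so
\begin{equation}\label{quarter}
q_j<201\,\theta<\tfrac14\qquad\text{for all }j.
\end{equation}
Consequently $z_j<\frac13$ and $\tr(M+Z)^{-1}=\sum_jq_j/z_j<100m$. So the
admissible set is bounded, and $M+Z\ge I/(100m)$ on its closure. At a
point of the closure which is not admissible, some $q_jq_k$ equals
$\theta$, and $\Phi$ tends to infinity there. This proves Step 1. From now
on $Z$ is a minimizer.

\vskip6pt
\noindent{\bf Step 2}: {\it Some $z_j$ equals $\eta$.}

Suppose not. Then $Z(I+h)$ is admissible for all small real diagonal
matrices $h=\diag(h_j)$. Put $X=Z^{1/2}(M+Z)^{-1}Z^{1/2}$, so that $X>0$
and $X_{jj}=q_j$. Replacing $Z$ by $Z(I+h)$ turns $q_j$ into
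\[
q_j(h)=(1+h_j)\big((X^{-1}+h)^{-1}\big)_{jj}
=(1+h_j)\,q_j\,\big(1-u_j+w_j+O(\|h\|^3)\big),
\]
where $u_j=(XhX)_{jj}/q_j$ and $w_j=(XhXhX)_{jj}/q_j$. Hence
\begin{equation}\label{taylor}
\log\frac{q_j(h)}{q_j}
=(h_j-u_j)+\big(w_j-\tfrac12h_j^2-\tfrac12u_j^2\big)+O(\|h\|^3).
\end{equation}
The term of $\Phi$ belonging to $\{j,k\}$ is a smooth function of
$\log q_j+\log q_k$. Denote its derivative at $h=0$, which is positive, by
$\mu_j=\mu_k$. Let $W=X\diag(\mu_j/q_j)X$. Then $W>0$ and
\[
\sum_j\mu_ju_j=\tr(Wh),\qquad \sum_j\mu_jw_j=\tr(WhXh)=:R(h).
\]

The first order change of $\Phi$ is
$\sum_j\mu_j(h_j-u_j)=\sum_j(\mu_j-W_{jj})h_j$. It vanishes for all $h$,
so $W_{jj}=\mu_j$. Now $R$ is a nonnegative quadratic form on $\R^J$,
because $hXh\ge0$. Its value at the $j$th coordinate vector is
$W_{jj}X_{jj}=\mu_jq_j$. So, relative to the Euclidean norm
$|h|^2=\sum_j\mu_jh_j^2$, its trace is
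\begin{equation}\label{trace}
\sum_jq_j<\frac m2,
\end{equation}
by \eqref{quarter}.

On the other hand, the $m$ linear equations $(h_j-u_j)+(h_k-u_k)=0$, one
for each pair, define a subspace $V\subset\R^J$ of dimension at least $m$.
For $h\in V$ each $\log q_j+\log q_k$ changes by only $O(\|h\|^2)$. So by
\eqref{taylor}, $\Phi$ changes by
\[
R(h)-\tfrac12|h|^2-\tfrac12\sum_j\mu_ju_j^2+O(\|h\|^3).
\]
Minimality forces $R(h)\ge\frac12|h|^2$ on $V$. Since $R\ge0$ everywhere,
its trace is at least $m/2$, contradicting \eqref{trace}.

\vskip6pt
\noindent{\bf Step 3}: {\it If $z_j=\eta$, we may select $j$ and discard
its partner $k$.}

Let $J'=J\setminus\{j,k\}$ and $N=(M+Z)_{J'\cup\{j\}}$. Then $N>0$, and in
particular $N_{jj}=M_{jj}+\eta>0$. With $b$ the column
$(M_{ij})_{i\in J'}$, put
\[
M'=M_{J'}-\frac{bb^*}{M_{jj}+\eta}.
\]
The diagonal entries of $M'$ are at most $1$. The matrix $M'+Z_{J'}$ is
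the Schur complement of $N_{jj}$ in $N$, so it is positive definite with
inverse $(N^{-1})_{J'}$. By \eqref{mono}, no $q_i$ with $i\in J'$ has
increased, so $Z_{J'}$ is admissible for $M'$. Induction selects
$S'\subset J'$ with $M'_{S'}+\eta I>0$. For $S=S'\cup\{j\}$, this matrix
is the Schur complement of the positive entry $M_{jj}+\eta$ in
$M_S+\eta I$. Therefore $M_S+\eta I>0$.
\end{proof}

To turn a selection into a partition we take two copies of each index, as
in \cite{MSS}.

\begin{corollary}\label{true}
Every finite positive contraction $T$ with diagonal entries at most $\eta$
has a $(2,1-\eta)$-paving. Hence PC and KS are true.
\end{corollary}

\begin{proof}
Let $M$ be the direct sum of two copies of $(1-2\eta)I-T$, pair the two
copies of each index, and let $Z=3\eta I$. Each summand of $M+Z$ is
$(1+\eta)I-T>0$. For $0\le t\le1$,
\[
(1+\eta-t)(1+t/\eta)=1+\eta+t(1-t)/\eta\ge1,
\]
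so $((1+\eta)I-T)^{-1}\le I+T/\eta$. Thus $q_j\le6\eta$ for all $j$. Since
$36\eta^2<\theta$, $Z$ is admissible. The set $S$ of Theorem \ref{PII}
consists of a set $A$ in the first copy and its complement $A^c$ in the
second. The conclusion $M_S+\eta I>0$ says that $T_A$ and $T_{A^c}$ lie
below $(1-\eta)I$. Now apply Proposition \ref{PI}(c) and Theorem
\ref{TOT}.
\end{proof}

\section{Kadison-Singer in Hilbert space and Banach space theory}
\label{HST}

A family $\{f_i\}$ in a Hilbert space is a {\bf Bessel sequence} with
bound $B$ if $\sum_i|\langle f,f_i\rangle|^2\le B\|f\|^2$ for all $f$. It
is a {\bf frame} if the sum is also at least $a\|f\|^2$ for some $a>0$.
The frame is {\bf $B$-tight} if $a=B$, and {\bf Parseval} if $a=B=1$. The
{\bf Gram matrix} of a Bessel sequence is $G=T^*T$, where $Te_i=f_i$. Thus
\[
\Big\|\sum_{i\in A}x_if_i\Big\|^2=\langle G_Ax,x\rangle ,
\]
and the best Bessel bound of $\{f_i\}_{i\in A}$ is $\|G_A\|$. This
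subfamily is a {\bf Riesz basic sequence} if $G_A\ge aI$ for some $a>0$,
and is {\bf $\epsilon$-Riesz} if $\|G_A-I\|\le\epsilon$. Any positive
operator $G$ is the Gram matrix of $\{G^{1/2}e_i\}$.

\begin{conjecture}[$R_\epsilon$-Conjecture]\label{Re}
For each $\epsilon>0$, a unit norm Riesz basic sequence can be partitioned
into finitely many $\epsilon$-Riesz sequences.
\end{conjecture}

\begin{conjecture}\label{URe}
Given $B$ and $\epsilon>0$, there is an $r$ such that every unit norm
Bessel sequence with bound $B$ can be partitioned into $r$
$\epsilon$-Riesz sequences.
\end{conjecture}

\begin{bt}[BT]
There is an $a>0$ with the following property. For each $B$ there is an
$r$ such that, for every square matrix $T$ with unit columns and
$\|T\|\le B$, the indices can be partitioned into $r$ blocks $A$ with
$(T^*T)_A\ge aI$.
\end{bt}

This is {\bf strong BT}. In {\bf weak BT}, $a$ may depend on $B$. We write
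$\mathrm{BT}_2$ for the single case $B=2$ \cite[Conjecture 5.2]{CFTW}.

\begin{fc}[FC]
A frame with $\inf_i\|f_i\|>0$ can be partitioned into finitely many Riesz
basic sequences.
\end{fc}

Normalizing the vectors changes nothing here. {\bf Weak FC} makes the same
claim for unit norm Bessel sequences. The next conjecture is condition (2)
of \cite[Theorem 3.12]{CFTW}, written in terms of $G$.

\begin{conjecture}\label{AO}
Given $B$ and $\epsilon>0$, there is an $r$ such that every finite unit
norm Bessel sequence with bound $B$ can be partitioned into $r$ blocks $A$
with $\|(G_A-I)x\|^2\le\epsilon\langle G_Ax,x\rangle$ for all
$x\in\ell_2(A)$.
\end{conjecture}

Finally, let $P$ be the orthogonal projection onto a closed subspace $Y$
of $\ell_2(J)$. For $a>0$, $Y$ is {\bf $a$-large} if for each $i$ it
contains a unit vector $f$ with $|f(i)|\ge a$; equivalently,
$\|Pe_i\|\ge a$ for all $i$. It is {\bf $r$-decomposable} if $J$ can be
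partitioned into $r$ blocks $A$ with $Q_AY=\ell_2(A)$.

\begin{conjecture}\label{LS}
Every $a$-large subspace is $r$-decomposable for some $r$. (Uniform
version: $r$ depends only on $a$.)
\end{conjecture}

The idea for the converse implications is that lower bounds for $I+H$ and
$I-H$ together give a norm bound for $H$. The same device is used for
projections in \cite{CEKP}.

\begin{theorem}\label{THS}
Each conjecture in this section, in each of its versions, is equivalent to
PC.
\end{theorem}

\begin{proof}
Assume PC. Paving $G-I$, which has zero diagonal and norm at most $B$,
gives Conjecture \ref{URe}. This contains Conjecture \ref{Re} and, with
$\epsilon=\frac12$, all versions of BT and FC. Applied with
$\min(\epsilon,\frac12)$ it gives
$\|(G_A-I)x\|^2\le\frac\epsilon2\|x\|^2\le\epsilon\langle G_Ax,x\rangle$,
which is Conjecture \ref{AO}. For Conjecture \ref{LS}, taking adjoints
shows that $Q_AY=\ell_2(A)$ exactly when $\{Pe_i\}_{i\in A}$ is a Riesz
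basic sequence. So we apply Conjecture \ref{URe} to
$\{Pe_i/\|Pe_i\|\}$, which has Bessel bound $a^{-2}$.

For the converses let $H$ be a test operator. Then $I+H$ and $I-H$ are
Gram matrices of unit norm Bessel sequences with bound $2$. Suppose that
each of them has a finite partition whose blocks are bounded below by some
$a>0$. On the common refinement,
\begin{equation}\label{pm}
\|H_A\|\le1-a.
\end{equation}
For test matrices, $\mathrm{BT}_2$ supplies such partitions, with a
universal $a$ and a universal number of blocks. So $\mathrm{BT}_2$, and
hence each version of BT, implies PC by Proposition \ref{PI}(a).

For test operators on $\ell_2$, weak FC supplies such partitions. So does
FC, since adjoining an orthonormal basis turns a Bessel sequence into a
frame. So does Conjecture \ref{LS}, since the projections $P_{\pm H}$ of
\eqref{PH} have constant diagonal $\frac12$ and have $\frac12(I\pm H)$ as
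corners. In these three cases \eqref{pm} and Proposition \ref{PI}(b) give
PC.

Lastly, Conjecture \ref{Re} (and hence Conjecture \ref{URe}), applied to
$G=I+\frac12H$ with $\epsilon=\frac14$, gives $\|H_A\|\le\frac12$.
Conjecture \ref{AO}, applied to $G=I+H$ with $\epsilon=\frac18$, gives the
same bound. Proposition \ref{PI} applies once more.
\end{proof}

Conjecture 4.4 of \cite{CFTW} lies between Conjecture \ref{URe} and BT,
and condition (2) of \cite[Theorem 4.2]{CFTW} lies between Conjectures
\ref{URe} and \ref{Re}. So these are covered as well.

\section{Kadison-Singer in frame theory and engineering}\label{FT}

The remaining equivalents ask for upper bounds. All families and matrices
in this section are finite.

\begin{conjecture}[Weaver]\label{W1}
There are $r$ and $0<\delta,\epsilon<1$ such that every orthogonal
projection with diagonal entries at most $\delta$ has an
$(r,1-\epsilon)$-paving. (Second version: only projections with constant
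diagonal are considered, but $\epsilon\ge\sqrt\delta$.)
\end{conjecture}

\begin{conjecture}[Weaver's $\mathrm{KS}_r$]\label{W2}
There are $r$ and $B,\epsilon>0$ such that every family with
$\|f_i\|\le1$ and Bessel bound $B$ can be partitioned into $r$ families
with Bessel bound $B-\epsilon$. (Further versions: only $B$-tight frames
are considered, with or without the requirements $B\ge4$ and
$\epsilon>\sqrt B$.)
\end{conjecture}

\begin{conjecture}[Weaver]\label{W3}
There are $r$, an integer $B\ge4$ and $\epsilon>\sqrt B$ such that every
unit norm $B$-tight frame can be partitioned into $r$ families with Bessel
bound $B-\epsilon$.
\end{conjecture}

\begin{conjecture}\label{W4}
There is a constant $C$ such that, for every square matrix $T$ with unit
columns, $T^*T$ has an $(r,C)$-paving with $r$ depending only on $\|T\|$.
\end{conjecture}

The last one arises in \cite{CFTW} from reconstruction after erasures.

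\begin{conjecture}\label{W5}
There are $r$ and $\epsilon>0$ such that, for all large $K$ and all $n$,
every equal norm Parseval frame of $Kn$ vectors in $\ell_2^n$ can be
partitioned into $r$ families with Bessel bound $1-\epsilon$.
\end{conjecture}

We treat all five together. The idea of enlarging a family to an equal
norm tight frame is Weaver's \cite{W}.

\begin{theorem}\label{TFT}
Each conjecture in this section, in each of its versions, is equivalent to
PC.
\end{theorem}

\begin{proof}
Assume PC. If $0\le G\le BI$ and $D(G)\le dI$, then paving $G-D(G)$ gives
an $(r,d+\gamma)$-paving of $G$, for any $\gamma>0$, with $r$ depending
only on $B/\gamma$. This proves Conjecture \ref{W1} with $\delta=\frac14$
and $\epsilon=\frac12$, Conjectures \ref{W2} and \ref{W3} with $B=4$ and
$\epsilon=\frac52$, Conjecture \ref{W4} with $C=2$, and Conjecture
\ref{W5} with $K\ge4$ and $\epsilon=\frac12$.

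Conversely, each conjecture implies the following statement.
\begin{quote}
$(*)$ There are integers $K\ge2$ and $r$, and a number $c<1-1/K$, such
that every orthogonal projection $P$ with constant diagonal $1/K$ has an
$(r,c)$-paving.
\end{quote}
Indeed, $\{Pe_i\}$ is an equal norm Parseval frame for the range of $P$.
It has $K\operatorname{rank}P$ vectors and Gram matrix $P$. For
Conjectures \ref{W1} and \ref{W5}, take $K$ large and $c=1-\epsilon$. For
Conjectures \ref{W2} and \ref{W3}, use $\{\sqrt BPe_i\}$ and
$c=1-\epsilon/B$, with $K$ large in the first case and $K=B$ in the
second. For Conjecture \ref{W4}, use $T=\sqrt KP$ and $c=C/K$, with $K$
large.

Now assume $(*)$ and put $\delta=1/(K-1)$. If $T$ is a positive
contraction with $D(T)\le\delta I$, then
\[
T'=\frac{T+\delta I-D(T)}{1+\delta}
\]
is a positive contraction with constant diagonal $1/K$, and
$T\le(1+\delta)T'$. Let $V$ be the block row consisting of $\sqrt{T'}$
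followed by $K-1$ copies of $\sqrt{\delta(I-T')}$. Then $VV^*=I$, and each
column of $V$ has squared norm $1/K$. So $V^*V$ is a projection with
constant diagonal $1/K$, and $T'$ is a corner of it. By $(*)$, $T$ has an
$(r,(1+\delta)c)$-paving. Since $(1+\delta)c<1$, Proposition \ref{PI}(c)
gives PC.
\end{proof}

Theorems \ref{TOT}, \ref{THS} and \ref{TFT}, together with Corollary
\ref{true}, prove the Main Theorem.

\begin{remark}
{\rm Conjecture 3.6 of \cite{CFTW} is Conjecture \ref{W3} without the word
``integer''. Some such restriction is needed for a meaningful reduction,
since a finite unit norm $B$-tight frame exists only for rational $B$. The
unrestricted statement follows from Conjecture \ref{W3}, so it too is
true.}
\end{remark}

\section{Kadison-Singer in harmonic and time-frequency analysis}\label{HA}

The paper \cite{CFTW} also proves equivalences among several consequences
of KS for exponentials and translates. These require no separate argument
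now, since all the statements involved are true.

\begin{corollary}
Let $E\subset[0,1]$ have positive measure and let $\epsilon>0$. Then $\Z$
has a finite partition such that
\[
(1-\epsilon)|E|\,\|f\|^2\le\int_E|f|^2\le(1+\epsilon)|E|\,\|f\|^2
\]
whenever $f\in L^2[0,1]$ has all its frequencies in one block. Also, every
Bessel sequence of translates or modulates of one nonzero function is a
finite union of Riesz basic sequences.
\end{corollary}

\begin{proof}
Apply Conjecture \ref{URe}, now proved, to
$\{|E|^{-1/2}e^{2\pi int}\chi_E\}_{n\in\Z}$, which has unit norms and
Bessel bound $1/|E|$. Translates and modulates of one function have equal
norms, so the second claim follows in the same way.
\end{proof}

Together with PC, this gives every condition in Theorems 6.3, 6.10, 7.3
and 7.4 and Proposition 6.7 of \cite{CFTW} (for nonzero functions). Their
Conjecture 3.7 follows from weak FC, and their Conjectures 2.5 (due to
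Akemann and Anderson) and 8.2 follow from Corollary \ref{true}. The study
of paving by arithmetic progressions in \cite[Section 6.2]{CFTW} is a
separate matter, which we have not treated.

\end{document}
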